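# Exactly cascaded sound-matter interactions and their efficiency limit in spin-optomechanical-crystal hybrid systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that spins coupled to a one-dimensional (1D) optomechanical crystal can interact in a strictly one-way fashion, and we determine how efficient this interaction can be when photons are lost. If the optical lattice is unbroken, no laser profile makes three spins exactly unidirectional. If it is cut into short segments, one complex laser amplitude per spin removes all back-action, for any number of spins, any loss and any static disorder. A closed-form drive yields the standard cascaded master equation with link efficiency $\sqrt{1+\epsilon^2}-\epsilon$, where $\epsilon$ is the ratio of optical linewidth to optical bandwidth. We then characterize the spin-spin couplings that a single-tone optomechanical network can mediate. The efficiency above proves optimal for long single-channel cascades, and $(2/\pi)\arctan(1/\epsilon)$ is the sharp limit for long cascades of any kind.

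---

Emitters that radiate in one direction form a cascaded system, in which each drives its successors and receives nothing back [1–3]. Cascades support quantum state transfer [4] and the dissipative preparation of entangled states [5], and they are now being explored with chains of superconducting qubits [6]. Photonic lattices with synthetic flux give nearly directional emission from point-like emitters [7,8]. Roccati *et al.* obtained exactly one-way couplings in a lattice with patterned loss and prescribed complex hoppings [9].

For phonons, complex hoppings must first be synthesized, for example with laser light. Two phase-locked optomechanical cavities provide circulators and isolators [10–12], and a phase gradient makes an entire crystal nonreciprocal [13]. Dong, Li, Liu and Nori coupled silicon-vacancy (SiV) centers to such a crystal and predicted *quasi*-chiral sound-matter interactions [14]. In their examples, emission in the unwanted direction is about 2% of that in the preferred one, and band edges add a two-way coupling over about 15 sites. The photons that supply the phase also decay. This leaves open whether the back-action can be removed completely, and what optical loss ultimately costs.

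In this work, we answer both questions. We prove that residual back-action is unavoidable in the crystal of Ref. [14], and we remove it by segmenting the optical lattice. We then give a necessary and sufficient condition for a spin-spin coupling matrix to be realizable, and derive sharp efficiency limits from it. The new crystal attains the single-channel limit exactly. Our starting inequality is a multiport counterpart of Mason's invariant [15] and of the figure-of-merit bounds for lossy nonreciprocal circuits due to Schaug-Pettersen and Tonning [16].

***Model.—*** We keep the assumptions of Ref. [14]: a single red-sideband laser tone, linearized rotating-wave coupling, zero temperature and weak spin-phonon coupling. The geometry and laser profile are arbitrary. With $\hbar=1$ and energies measured from the common spin frequency,

$$
\hat H_{\rm OM}=\hat b^\dagger h_b\hat b+\hat a^\dagger h_a\hat a-\sum_{n,m}\big(e^{i\varphi_n}Q_{nm}\hat a_n^\dagger\hat b_m+{\rm H.c.}\big).\tag{1}
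$$

The mechanical matrix $h_b$ is real symmetric, $Q$ is real, and $\varphi_n$ is the laser phase in cavity $n$. The eigenvalues of $h_a$ lie in an interval of width $W$, the optical bandwidth. The optical damping matrix $\kappa_a$ is diagonal with entries at least $\kappa>0$. The mechanical damping matrix $\kappa_b$ is real and positive semidefinite. We define

$$\epsilon=\kappa/W .$$

In a 1D crystal, photons and phonons hop with amplitudes $-J$ and $-K$, and the couplings $G_n=e^{i\varphi_n}Q_{nn}$ are local. Ref. [14] has $G_n=Ge^{-in\theta}$ and $W=4J$.

The $N$ spins couple through $\hat H_{\rm int}=\sum_{m,j}E_{mj}\hat\sigma_+^j\hat b_m+{\rm H.c.}$, in a gauge where $E$ is real. In the crystal, spin $j$ couples with strength $g$ to a single site $n_j$. After the laser phases are absorbed into $\hat a_n$, the amplitudes $\psi=(b,a)$ obey $\dot\psi=-M\psi$ with

$$
M=\begin{pmatrix} ih_b+\kappa_b/2&-iQ^T\\ -iQ& i\tilde h_a+\kappa_a/2\end{pmatrix},\qquad \tilde h_a=e^{-i\varphi}h_ae^{i\varphi}.\tag{2}
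$$

We take $M$ invertible and extend $E$ by zeros on the optical modes. The Born-Markov master equation is

$$
\dot{\hat\rho}=\sum_{i,j}\Gamma_{ji}\big(\hat\sigma_-^i\hat\rho\hat\sigma_+^j-\hat\sigma_+^j\hat\sigma_-^i\hat\rho\big)+{\rm H.c.},\qquad \Gamma=E^TM^{-1}E .\tag{3}
$$

Here $\Gamma_{ji}$ is the action of spin $i$ on spin $j$. It includes propagating waves, evanescent waves and all losses. The decay rates are $\gamma_j=2\,{\rm Re}\,\Gamma_{jj}$.

We call the spins *cascaded* if all $\gamma_j>0$ and $\Gamma_{ij}=0$ for $i<j$. Tracing Eq. (3) over downstream spins then leaves a closed equation for the upstream ones, at any excitation number. The quality of a cascade is measured by the link efficiencies

$$
\eta_j=|\Gamma_{j+1,j}|/\sqrt{\gamma_j\gamma_{j+1}} .\tag{4}
$$

An ideal chiral waveguide has $\eta_j=1$. Inserting reflectionless isolators into an ordinary waveguide gives only $\eta_j=1/2$, since half of each emission still goes backward.

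***Band regime.—*** We first show that *a crystal whose nearest-neighbor optical and mechanical hoppings are all nonzero cannot cascade three spins in their spatial order.* The laser profile, detunings, losses and terminations may be arbitrary.

Let $\psi_n=(b_n,a_n)$ and place the spins at $n_1<n_2<n_3$. The hopping block $-i\,{\rm diag}(K_n,J_n)$ is invertible, so the source-free equation at site $n$ determines $\psi_{n+1}$. The field emitted by spin $j$ therefore satisfies $\psi_n^{(j)}=P_n\psi_1^{(j)}$ for $n\le n_j$, with $2\times2$ matrices $P_n$ independent of $j$. The $3\times3$ matrix with entries $g\,(P_{n_i}\psi_1^{(j)})_b$ has rank at most two, and it equals $\Gamma_{ij}$ for $i\le j$. For a cascade it would be triangular with a nonzero diagonal, and hence of rank three. This contradiction proves the claim.

The argument shows that the intercell hopping must be made singular, as it is in Ref. [9]. We do this by cutting optical bonds. Each spin sits on the middle site of a cell of three consecutive mechanical cavities $L,S,R$. Only $L$ and $R$ are driven, and their optical modes belong to a segment that is disconnected from the other cells. The segment can be three consecutive cavities of the original crystal. It can also be a dimer, in which $L$ and $R$ are joined directly by a waveguide. The mechanical chain stays connected and ends on a laser-damped site $e$.

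Eliminating the photons of a cell adds the terms $Y_{mn}=G_m^*\chi_{mn}G_n$ to the mechanical equations, where $\chi=(ih_a+\kappa_a/2)^{-1}$. The spin now reaches $L$ both directly and through $R$ and the photons. The two routes cancel when

$$
G_L^*=\frac{K_{LS}}{K_{SR}}\,\frac{|G_R|^2\chi_{RR}+\mu_R+Y_{\rm out}}{\chi_{LR}\,G_R}.\tag{5}
$$

Here $\mu_R$ is the bare on-site entry of $M$ at $R$, and $Y_{\rm out}$ is the load presented by everything to its right. The right-hand side does not involve $G_L$, so Eq. (5) can be imposed cell by cell from the downstream end. *The spins are then exactly cascaded, for any $N$, spacing, loss and static disorder* (Supplemental Material, Sec. I).

The periodic case has a closed-form solution. Take resonant cavities, uniform hopping $K$, no mechanical loss, and optical dimers with linewidth $\kappa$, so that $W=2J$. Choose

$$
G_L=\sqrt{\frac{JKs}{\eta_0}},\qquad G_R=-i\sqrt{JKs\,\eta_0},\qquad G_e=\sqrt{\frac{\kappa K}{2\eta_0}},\tag{6}
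$$

with $s=\sqrt{1+\epsilon^2}$ and $\eta_0=s-\epsilon$. Then

$$
\Gamma_{ji}=\begin{cases}\gamma\,(-i\eta_0)^{\,j-i},&j>i,\\ \gamma/2,&j=i,\\ 0,&j<i,\end{cases}\qquad \gamma=\frac{2g^2}{Ks}.\tag{7}
$$

This is the cascaded master equation of Refs. [1,2] with amplitude transmission $\eta_0$ per link. It has no Lamb shift and no band-edge coupling, even between neighbors three sites apart. Inserting an even number of undriven sites between cells changes only signs.

***Efficiency limit.—*** We now ask what any network of the form (1) can do. *Every realizable $\Gamma$ has $D\equiv\Gamma+\Gamma^\dagger\ge0$ and satisfies*

$$
\big|u^T(\Gamma-\Gamma^T)v\big|\le\frac1\epsilon\sqrt{(u^\dagger Du)(v^\dagger Dv)}\qquad\text{for all }u,v\in\mathbb C^N.\tag{8}
$$

*Conversely, every $\Gamma$ with $D>0$ that satisfies Eq. (8) is realized by a network with $N$ optical and at most $2N$ mechanical modes* (Sec. II).

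Physically, only the photons break reciprocity, and they decay while doing so. No choice of laser power, detuning or mechanical design evades this cost. For $N=2$, Eq. (8) states that Mason's invariant [15] is at most $1/(1+\epsilon^2)$.

Three limits on cascades follow (Sec. III).

(i) A standard cascade, with $\Gamma_{ji}=\gamma\zeta^{j-i}$ for $j>i$, obeys

$$
|\zeta|\le\sqrt{1+\epsilon_N^2}-\epsilon_N,\qquad \epsilon_N=\epsilon\cos(\pi/N).\tag{9}
$$

The drive (6) thus saturates the bound as $N\to\infty$. At $N=10$ and small $\epsilon$, its link loss is already within about 5% of the bound.

(ii) A general single-channel cascade has $\Gamma_{ji}=\gamma c\,t^{j-i-1}$ with $|t|<1$. This form allows independent coupling and propagation losses and includes that of Ref. [9]. If it is realizable for every $N$, then $|c|\le\eta_0$. Equation (7) attains this value.

(iii) Any cascade, periodic or not, obeys

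$$
\min_j\eta_j\le\frac{\eta_*}{\cos[\pi/(N+1)]},\qquad \eta_*=\frac2\pi\arctan\frac1\epsilon .\tag{10}
$$

For every $N$ there is a network with all $\eta_j=\eta_*$, so this limit is sharp as $N\to\infty$. The network we construct for it has nonlocal couplings. For small $\epsilon$ we have $1-\eta_0\simeq\epsilon$ and $1-\eta_*\simeq2\epsilon/\pi$. No long cascade with the same $\kappa/W$ can therefore reduce the link loss of the simple 1D crystal by more than a factor $\pi/2$.

***Bandgap regime.—*** Equation (8) also limits the complex spin-spin interactions that Ref. [14] obtains from bound states. The coherent part of Eq. (3) has couplings $g_{ij}=(\Gamma-\Gamma^\dagger)_{ij}/2i$, so ${\rm Im}\,g_{ij}=-{\rm Re}(\Gamma_{ij}-\Gamma_{ji})/2$. Taking basis vectors for $u$ and $v$ gives

$$
|{\rm Im}\,g_{ij}|\le\frac{W}{2\kappa}\sqrt{\gamma_i\gamma_j}.\tag{11}
$$

Thus the part of the exchange that breaks time reversal has a finite coherence however the band gap is tuned.

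The bound is attained by two uncoupled, lossless, resonant mechanical cavities attached to a resonant optical dimer with $G_R=-iG_L$. In that case $\Gamma=g^2Y^{-1}$, so $\gamma_j=\kappa g^2/|G_L|^2$ and $|{\rm Im}\,g_{12}|=Jg^2/|G_L|^2$.

***Experimental feasibility.—*** The driven two-cavity element has been demonstrated in silicon [11]. For diamond we adopt the values assumed in Ref. [14]: $J/2\pi=1$ GHz, $\kappa/2\pi=20$ MHz and mechanical damping $\kappa_M/2\pi=4.6$ kHz. We take $K/2\pi=10$ MHz rather than 50 MHz. Equation (6) then requires $|G_{L,R}|/2\pi\simeq100$ MHz, the coupling used there, and $G_e/2\pi\simeq10$ MHz. With $g=0.08K$, the spin decay rate is $\gamma/2\pi\simeq130$ kHz, well above the assumed dephasing rate of 100 Hz.

These values give $\eta_0=0.990$ with zero back-action. After retuning, mechanical loss lowers the efficiency by $\kappa_M/K\simeq5\times10^{-4}$ and leaves the back-action zero. For comparison, the entanglement protocol of Ref. [14] uses 2% backward emission and 1% propagation loss. That corresponds to a link efficiency of about $0.97$, with a residual two-way coupling.

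Our results are exact within Eqs. (1) and (3). The cancellation holds at the spin frequency, so $1/\gamma$ must be long compared with the memory time of the crystal. Drive errors restore a back-action amplitude of first order in the error. We have not included optical heating or counter-rotating terms. The bounds do not cover multitone or time-dependent drives.

***Conclusion.—*** We have shown that the quasi-chiral interaction of Ref. [14] cannot be made exact by laser shaping alone, and that segmenting the optical lattice makes it exact in the presence of loss and disorder. One inequality characterizes the attainable spin couplings and fixes the best efficiency of a long cascade in terms of $\kappa/W$. The exact optimum for a general finite cascade, and the limits for multitone driving, remain open.

---

# Supplemental Material

We first verify the segmented crystal. We then prove that Eq. (8) is necessary and sufficient. Finally, we derive the three efficiency limits.

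## I. Segmented optomechanical crystals

### A. Arbitrary loss and disorder

The matrix $M$ is invertible whenever $G_e\ne0$. Indeed, $M\psi=0$ implies $\psi^\dagger(M+M^\dagger)\psi=0$, so all optical amplitudes vanish. The optical equation at $e$ then gives $b_e=0$, and the mechanical three-term recursion gives $b=0$ everywhere.

The same argument applies to the part of the crystal to the right of any cell. Eliminating that part therefore adds a finite term $Y_{\rm out}b_R$ to the equation at $R$.

Seek a field with $b_L=0$, $b_R=1$, and zero amplitude on all modes to the left of the cell. The equations to the left hold trivially. Those at $L$ and $R$ read

$$
Y_{LR}=iK_{LS}b_S,\qquad Y_{RR}+\mu_R+Y_{\rm out}=iK_{SR}b_S .\tag{S1}
$$

They are compatible exactly when Eq. (5) holds. Any $G_R\neq0$ is allowed, because $\chi_{LR}$ equals the product of the optical hoppings in the segment divided by a nonzero determinant, up to a phase.

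The equation at $S$ defines a source, which is nonzero because $M$ is invertible. Up to normalization, we have therefore found the field emitted by this spin. It vanishes at all upstream spins. Its optical part is nonzero, so $\gamma_j>0$ by Eq. (S5) below.

### B. Periodic solution

For a resonant dimer,

$$
\chi=\frac{1}{J^2s^2}\begin{pmatrix}\kappa/2&iJ\\ iJ&\kappa/2\end{pmatrix}.
$$

The drive (6) gives

$$
Y=\begin{pmatrix}y_L&X\\-X&y_R\end{pmatrix},\qquad X=\frac Ks,\quad y_L=\frac{\epsilon K}{s\eta_0},\quad y_R=\frac{\epsilon K\eta_0}{s}.
$$

Using $\eta_0^{\pm1}=s\mp\epsilon$ and $s^2=1+\epsilon^2$, we find

$$
X-y_R=K\eta_0,\qquad X+y_L=K/\eta_0 .\tag{S2}
$$

Let $L_j,S_j,R_j$ be the mechanical amplitudes in cell $j$, with $R_0=0$ and $L_{N+1}=b_e$. For a unit source on $S_i$, the equations are

$$
\begin{aligned}
y_LL_j+XR_j-iK(S_j+R_{j-1})&=0,\\
-iK(L_j+R_j)&=\delta_{ji},\\
-XL_j+y_RR_j-iK(S_j+L_{j+1})&=0,\\
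(K/\eta_0)L_{N+1}-iKR_N&=0.
\end{aligned}\tag{S3}
$$

Set $L_{j+1}=i\eta_0R_j$ for all $j\geq0$, which solves the last line. By Eq. (S2), the third line becomes $iKS_j=X(R_j-L_j)$. The first line then becomes $(K/\eta_0)L_j=iKR_{j-1}$, which holds by construction. The second line gives

$$R_j=-i\eta_0R_{j-1}+i\delta_{ji}/K .$$

Hence all amplitudes vanish for $j<i$, and $R_j=(i/K)(-i\eta_0)^{j-i}$ for $j\ge i$. It follows that $S_i=X/K^2$ and $S_j=2(X/K^2)(-i\eta_0)^{j-i}$ for $j>i$. Multiplying by $g^2$ gives Eq. (7).

On undriven sites, $b_{n-1}+b_{n+1}=0$. A spacer of $2m$ such sites therefore acts as a direct bond of strength $(-1)^mK$.

### C. Mechanical loss

Add $\mu=\kappa_M/2$ to every on-site term in Eq. (S3). Rescale the laser power so that

$$
(X-y_R-\mu)\,Y_{\rm in}=K^2,\qquad Y_{\rm in}=X+y_L+\mu,
$$

and tune the total load on site $e$ to $Y_{\rm in}$. The same substitution, now with $L_{j+1}=iKR_j/Y_{\rm in}$, gives $iKS_j=X(R_j-L_j)$ and

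$$(K^2+\mu X)R_j+(K^2-\mu X)L_j=iK\delta_{ji}.$$

The upstream field is again zero. To first order in $\epsilon$ and $\kappa_M/K$, the link efficiency is

$$
\eta=\frac{K^3}{(K^2+\mu X)\,Y_{\rm in}}\simeq1-\epsilon-\frac{\kappa_M}{K}.\tag{S4}
$$

## II. Realizable spin-spin couplings

### A. Necessity

Let $\psi_u=M^{-1}Eu$, with optical part $a_u$. From Eq. (2),

$$
u^\dagger Du=\psi_u^\dagger(M+M^\dagger)\psi_u\ge\kappa\|a_u\|^2,\tag{S5}
$$

$$
u^T(\Gamma-\Gamma^T)v=\psi_u^T(M^T-M)\psi_v=i\,a_u^T(\tilde h_a^T-\tilde h_a)a_v .\tag{S6}
$$

The Hermitian matrices $\tilde h_a$ and $\tilde h_a^T$ have their spectra in the same interval of width $W$. Subtracting its midpoint from both shows that $\|\tilde h_a^T-\tilde h_a\|\le W$. The Cauchy-Schwarz inequality and Eq. (S5) then give Eq. (8).

### B. Sufficiency

Let $D>0$ and write $D=\kappa C_0^\dagger C_0$. By Eq. (8), the antisymmetric matrix $(C_0^{-1})^T(\Gamma-\Gamma^T)C_0^{-1}$ has norm at most $W$.

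Youla's normal form [17] states that any complex antisymmetric matrix equals $U^T\Sigma U$ with $U$ unitary. Here $\Sigma$ is a direct sum of blocks $\left(\begin{smallmatrix}0&s_m\\-s_m&0\end{smallmatrix}\right)$, plus a zero if $N$ is odd, and the $s_m$ are singular values. In our case $0\le s_m\le W$.

Define $C=UC_0$ and $Z=(\kappa-\Sigma)/2$. Then

$$
\Gamma+\Gamma^\dagger=C^\dagger(Z+Z^\dagger)C,\qquad \Gamma-\Gamma^T=C^T(Z^T-Z)C .\tag{S7}
$$

We use $Z$ as the optical block of $M$. It describes dimers with hoppings $s_m/2$, linewidth $\kappa$ and laser phase difference $\pi/2$. Their bandwidth is at most $W$.

Now take $2N$ lossless mechanical modes, and let $B=\binom{\mathbb 1}{i\mathbb 1}$, of size $2N\times N$. For any complex matrix $A$ with $N$ columns, the real matrix $({\rm Re}\,A,\ {\rm Im}\,A)$ maps $B$ to $A$. We may therefore define real matrices $E$, $Q$ and $h_b$ by

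$$
E^TB=\Gamma,\qquad QB=-iZC,\qquad h_bB=Q^TC-iE .\tag{S8}
$$

It remains to check that $h_b$ is symmetric. Since $(B,\ B^*)$ is invertible, it suffices that $B^Th_bB$ be symmetric and $B^\dagger h_bB$ Hermitian. From Eq. (S8),

$$
B^Th_bB=-i(C^TZ^TC+\Gamma^T),\qquad B^\dagger h_bB=i(C^\dagger Z^\dagger C-\Gamma^\dagger).
$$

The two requirements are exactly the two identities in Eq. (S7).

By Eq. (S8), the field $\psi=(Bu,Cu)$ solves $M\psi=Eu$ and satisfies $E^T\psi=\Gamma u$. So the network realizes $\Gamma$.

If $M$ has a null vector, its optical part vanishes and its mechanical part obeys $h_bb=Qb=0$. The last relation in Eq. (S8) then gives $E^Tb=0$. Such modes are fully decoupled and are removed by a real orthogonal change of basis, leaving $M$ invertible.

## III. Efficiency limits

### A. Normal form

Equation (8) is unchanged if we remove the Lamb shifts or rescale $\Gamma$ on both sides by a real diagonal matrix. For a cascade we may thus assume $\Gamma_{jj}=1/2$ and write

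$$\Gamma=\tfrac12(1+F)(1-F)^{-1}.$$

The matrix $F$ is strictly lower triangular, with $F_{j+1,j}=\Gamma_{j+1,j}$. Replacing $u$ and $v$ by $(1-F)u$ and $(1-F)v$ turns Eq. (8) into

$$
|u^T(F-F^T)v|\le\frac1\epsilon\sqrt{u^\dagger(1-F^\dagger F)u\;\;v^\dagger(1-F^\dagger F)v},\tag{S9}
$$

with $1-F^\dagger F\ge0$.

We also need a scalar consequence of Eq. (8). For a real unit vector $w$, define the polynomial

$$f(z)=\sum_{j\ge i}w_jw_i\Gamma_{ji}z^{j-i}.$$

For $|z|=1$, set $v_j=w_jz^{-j}$ and $u=v^*$. Then $v^\dagger\Gamma v=f(z)$ and $u^\dagger\Gamma u=f(z^*)$, so ${\rm Re}\,f\ge0$ and

$$
|f(z)-f(z^*)|\le\frac2\epsilon\sqrt{{\rm Re}\,f(z)\,{\rm Re}\,f(z^*)}\qquad(|z|=1).\tag{S10}
$$

### B. Standard cascades

Here the only nonzero entries of $F$ are $F_{j+1,j}=\zeta$. Restrict $u$ and $v$ to the first $N-1$ components. On this subspace $1-F^\dagger F=1-|\zeta|^2$, and the tridiagonal matrix $F-F^T$ has norm $2|\zeta|\cos(\pi/N)$. Equation (S9) gives $|\zeta|^2+2\epsilon_N|\zeta|\le1$, which is Eq. (9).

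### C. Single-channel cascades

Take $w_j=N^{-1/2}$ and let $N\to\infty$. Then Eq. (S10) holds for the Möbius map $f(z)=\frac12+cz/(1-tz)$, where we may assume $c\ne0$.

Adding a constant $\delta>0$ to $f$ preserves Eq. (S10). It also places the image of the closed unit disk inside the open right half-plane. Choose a Möbius map $m$ of that half-plane onto the unit disk such that $\phi=m\circ(f+\delta)$ maps the unit disk onto a centered disk of radius $r<1$. Any such $m$ satisfies

$$
\frac{|f_1-f_2|}{2\sqrt{{\rm Re}f_1\,{\rm Re}f_2}}=\frac{|m(f_1)-m(f_2)|}{\sqrt{(1-|m(f_1)|^2)(1-|m(f_2)|^2)}} .\tag{S11}
$$

Consider the hyperbolic geodesic through $\phi^{-1}(0)$ that is perpendicular to the real axis. Its endpoints are a conjugate pair $z,z^*$, and $\phi$ maps it to a diameter. Hence $\phi(z^*)=-\phi(z)$. Equations (S10) and (S11) give $2r/(1-r^2)\le1/\epsilon$, that is, $r\le\eta_0$.

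Finally, we use the infinitesimal form of Eq. (S11), and the Schwarz-Pick inequality $|\phi'(0)|\le r\,(1-|\phi(0)|^2/r^2)$. Together they give

$$
\frac{|c|}{1+2\delta}=\frac{|\phi'(0)|}{1-|\phi(0)|^2}\le r\le\eta_0 .
$$

Letting $\delta\to0$ proves statement (ii).

### D. Arbitrary cascades

Equation (S9) is invariant under $F\to\Phi F\Phi$ for any diagonal unitary $\Phi$. Choosing the phases successively, we can make $F_{j+1,j}=\eta_j\ge0$. The corresponding $\Gamma$ is again lower triangular with diagonal $1/2$, and it satisfies Eq. (8).

For this $\Gamma$, define the polynomial $p(z)=f(z)+f(z^*)^*$. It has

$$
p(0)=1,\qquad p'(0)=2\sum_jw_jw_{j+1}\eta_j .
$$

Equation (S10) and the arithmetic-geometric mean inequality give $|{\rm Im}\,p|\le{\rm Re}\,p/\epsilon$ on the unit circle. By the maximum principle for harmonic functions, the same holds inside, where also ${\rm Re}\,p>0$. Thus $|\arg p|\le\arctan(1/\epsilon)=\pi\eta_*/2$.

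It follows that $q=p^{1/\eta_*}$ is analytic in the disk, with ${\rm Re}\,q\ge0$ and $q(0)=1$. Carathéodory's lemma [18] states that any such function has $|q'(0)|\le2$. Therefore

$$
\sum_{j=1}^{N-1}w_jw_{j+1}\eta_j\le\eta_* .\tag{S12}
$$

The choice $w_j\propto\sin[\pi j/(N+1)]$ has $\sum_jw_jw_{j+1}=\cos[\pi/(N+1)]$, which proves Eq. (10).

To show sharpness, let $\Gamma_{ji}=f_{j-i}$ for $j\ge i$ and $\Gamma_{ji}=0$ otherwise, where

$$
f(z)=\sum_{n\ge0}f_nz^n=\frac12\left(\frac{1+z}{1-z}\right)^{\eta_*}=\frac12+\eta_*z+\cdots .
$$

This $\Gamma$ is real and has all $\eta_j=\eta_*$. Since $\eta_*<1$, the boundary values of $f$ are integrable, and

$$
v^\dagger\Gamma v=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,f(e^{ik})\Big|\sum_jv_je^{ijk}\Big|^2 .
$$

On the circle, $\arg f=\pm\pi\eta_*/2$ almost everywhere. Hence $D>0$ and $|v^\dagger(\Gamma-\Gamma^T)v|\le v^\dagger Dv/\epsilon$ for all $v$. The Hermitian matrix $iD^{-1/2}(\Gamma-\Gamma^T)D^{-1/2}$ therefore has norm at most $1/\epsilon$. Because $D$ is real, this is Eq. (8), and Sec. II B supplies a network that realizes $\Gamma$.
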